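\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\MI}{\mathbb{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SIR}{\mathtt{SIR}}
\newcommand{\Sopt}{\mathtt{SIR}_{\mathrm{opt}}}
\newcommand{\Slin}{\mathtt{SIR}_{\mathrm{lin}}}
\newcommand{\Smrc}{\mathtt{SIR}_{\mathrm{MRC}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{The Antenna Scaling Law of Digital Receivers under Spatially Correlated Interference}
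\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Poisson network with path loss exponent $\alpha$, maximum ratio combining (MRC) over $N$ antennas supports a density of order $N^{2/\alpha}$, while optimum combining supports a density of order $N$. The second law presumes samples of unlimited precision. We determine the limit for digital receivers, in which each antenna is sampled by analog-to-digital converters (ADCs) with $L$ levels. Optimized over codes, decoders and ADC thresholds, the critical density is of order $(NL)^{4/(\alpha+2)}$ for $2\le L\le N^{(\alpha-2)/4}$. Linear scaling is therefore possible if and only if the ADCs have at least $\frac{\alpha-2}{4}\log_2N-O(1)$ bits. We also derive the exact large-array limit of the signal-to-interference ratio ($\SIR$) of the optimal combiner. Nonlinear processing is essential: at fixed resolution, no linear combiner exceeds the MRC law by more than a polylogarithmic factor. For $\alpha=4$, the exponents of linear, optimal digital and unquantized combining are thus at most $1/2$, exactly $2/3$, and $1$. Finally, no digital combiner has a diversity order larger than one.
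\end{abstract}

\section{Introduction}

The antennas of a receiver share their interferers. A transmitter that happens to be close is strong on all branches at once, and averaging over the branches does little against it. The usual remedy is to null the strong interferers. In a digital receiver, however, nulling takes place after analog-to-digital conversion. By then the same interferers have used up the dynamic range of every branch. This paper determines how much of the array gain survives.

\subsection{Related Work and Motivation}

The loss of diversity caused by interference correlation was quantified for selection combining in \cite{haenggi}. Tanbourgi, Dhillon, Andrews and Jondral \cite{tanbourgi} obtained the exact outage probability of dual-antenna MRC and showed that it decays only linearly with the interferer density $\lambda$. They conjectured that this diversity order of one persists for all $N$. They also observed numerically that the critical density grows like $\sqrt N$ for $\alpha=4$, in agreement with the law $N^{2/\alpha}$ of the full-correlation model \cite{hunter}. Approximations for general $N$ were given in \cite{ghosh}.

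Receivers that know the interfering channels do much better. Optimum combining has diversity order $N$ \cite{ali} and supports a density linear in $N$ \cite{jindal}; see also \cite{govindasamy,lee}. Decoding the interferers brings further gains \cite{baccelli}. All these results assume unquantized samples. They leave open whether the two limitations found in \cite{tanbourgi} belong to MRC or to practical receivers in general.

Work on massive arrays with coarse ADCs \cite{mollen,jacobsson} suggests that quantization costs a constant factor in the number of antennas. That conclusion rests on a linearized converter model and on received powers that are not too unequal. Strong interferers are known to be harmful to such receivers \cite{marti}, and correlated distortion can be partly suppressed by combining \cite{bjornson}. We know of no earlier work that finds the resulting network scaling law.

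The closest mathematical results come from other areas. In one-bit compressed sensing, the worst-case error for $\ell_1$-sparse signals decays, up to logarithms, with the cube root of the number of measurements \cite{chen}. The same balance underlies our exponent at $\alpha=4$. Those results concern the norm of the total error, whereas a communication link depends on one weak, coded component. The exact error of Bayes-optimal estimation from sign measurements was predicted in \cite{opper} and proved in \cite{barbier}, for identically distributed unknowns and proportionally many measurements. Here the powers are heavy-tailed, the total received power does not concentrate, and only a vanishing fraction of the measurements is informative.

\subsection{Contributions and Outcomes}

{\em Critical density of digital receivers.} Our main result, Theorem~\ref{thm:density}, states that the critical density is $\Theta\big((NL)^{4/(\alpha+2)}\big)$ up to the resolution at which this quantity reaches $N$. The converse holds for arbitrary codebook ensembles, for decoders that know and exploit the interferers' codebooks, and for thresholds adapted to all channels. It loses no logarithmic factor.

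{\em Exact limit of the $\SIR$.} Theorem~\ref{thm:exact} gives the limiting $\SIR$ of the optimal combiner, including constants. It depends on the ADCs through a single number, the density of thresholds seen by the received signal.

{\em Comparison with MRC.} Section~\ref{sec:bounds} bounds digital combiners by the MRC expression of \cite{tanbourgi}. As a consequence, the diversity order of one holds as an upper limit for every digital combiner and every $N$. The law $N^{2/\alpha}$ limits every linear combiner at fixed resolution, up to logarithms, but the optimal combiner exceeds it by a power of $N$.

\section{System Model}

An $N$-antenna receiver is located at the origin. Its desired transmitter, with index $0$, is at distance $d$. The interferers $x_1,x_2,\ldots$, ordered by distance, form a Poisson point process (PPP) $\Phi\subset\mathbb R^2$ of density $\lambda$. The path gains are $a_i=\|x_i\|^{-\alpha}$ with $\alpha>2$, and we write $\delta\triangleq2/\alpha$. The fading coefficients $\bH=(h_{n,i})$ are independent $\mathcal{CN}(0,1)$ and stay constant during a packet. As in \cite{tanbourgi}, noise is neglected. If transmitter $i$ sends the symbol $s_i$, antenna $n$ receives
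\begin{equation}
y_n=\sum_{i\ge0}\sqrt{a_i}\,h_{n,i}s_i .
\end{equation}

We call the real and imaginary parts of the $y_n$ the $2N$ \emph{rails}. Rail $j$ feeds an ADC, which compares it with at most $L-1$ thresholds and reports the interval $q_j$ in which it lies. Gain control, offsets and monotone distortion on a rail amount to moving its thresholds. The thresholds do not depend on the messages or on earlier samples, and there is no analog combining across antennas. The receiver observes $\bq=(q_j)$ and knows $\Phi$ and $\bH$.

When we speak of the $\SIR$, the symbols are independent $\mathcal{CN}(0,1)$. A \emph{combiner} is an estimate $\hat s(\bq,\Phi,\bH)$ of $s_0$, and its $\SIR$ is defined by
\begin{equation}\label{eq:sir}
\frac1{1+\SIR}\triangleq\E\big[|s_0-\hat s|^2\,\big|\,\Phi,\bH\big].
\end{equation}
For an optimally scaled linear filter without ADCs, this is the usual post-combiner $\SIR$. In general, the mutual information between $s_0$ and $\bq$ is at least $\log(1+\SIR)$.

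We denote by $\Sopt$ the largest $\SIR$, attained by the conditional mean. We denote by $\Slin$ the largest $\SIR$ of a combiner $\hat s=\sum_jf_j(q_j)$, where the complex functions $f_j$ may depend on $\Phi$ and $\bH$. This class contains all linear and widely linear filters, with any reconstruction levels. The MRC expression of \cite{tanbourgi} is
\begin{equation}
\Smrc\triangleq\sum_{n=1}^N\frac{a_0|h_{n,0}|^2}{I_n},\qquad I_n\triangleq\sum_{i\ge1}a_i|h_{n,i}|^2 .
\end{equation}
Recall that $\E e^{-sI_n}=e^{-c_\alpha\lambda s^\delta}$, where $c_\alpha\triangleq\pi^2\delta\csc(\pi\delta)$.

{\em Notation:} Entropy, mutual information and relative entropy are $\Ent$, $\MI$ and $\mathbb D$, in nats. The binary entropy function is $\Ent_b$, and $G$ is the standard normal distribution function. We write $f\asymp g$ if $f/g$ is bounded away from zero and infinity. The constant $C$ may change from line to line.

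\section{Characterization of the $\SIR$}

\subsection{Exact Limit of the $\SIR$ for the Optimal Combiner}

A heuristic count identifies the relevant regime. Once the $K$ nearest interferers are removed, the remaining signal has about $K^{1/2-\alpha/4}$ times the amplitude of the total. Only this fraction of the $2NL$ thresholds is close enough to the received samples to say anything about it. Suppressing $K$ interferers takes about $K$ such thresholds, so $K\asymp(NL)^{4/(\alpha+2)}$. The number of interferers stronger than the desired transmitter is of order $\lambda$.

Accordingly, let $N,\lambda\to\infty$, and let all rails use a deterministic threshold set $\cT=\cT_N$ with
\begin{equation}\label{eq:regime}
N|\cT|\asymp\lambda^{(\alpha+2)/4},\qquad
\max_{t\in\cT}|t|=O(\lambda^{\alpha/4}),\qquad
\lambda^{-1/2}\min_{t\ne t'\in\cT}|t-t'|\to\infty .
\end{equation}
The last condition is void for a single threshold. Together, these conditions imply $N/\lambda\to\infty$. Define
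\begin{equation}\label{eq:nu}
W\triangleq\sum_{i\ge1}a_i|s_i|^2,\qquad
\nu\triangleq N\sum_{t\in\cT}\frac{e^{-t^2/W}}{\sqrt{\pi W}},\qquad
\kappa\triangleq\int_{\mathbb R}\Ent_b(G(z))\,\mathrm dz\approx1.81 .
\end{equation}

\begin{theorem}\label{thm:exact}
Under \eqref{eq:regime},
\begin{equation}\label{eq:exact}
\frac1{1+\Sopt}-\E\Big[\frac1{1+\gamma d^{-\alpha}}\,\Big|\,\Phi\Big]\to0,
\qquad\text{where}\quad
\gamma\triangleq\Big(\frac{\kappa^2\nu^2}{2c_\alpha\lambda}\Big)^{\alpha/(\alpha+2)} .
\end{equation}
The convergence is in mean, uniformly for $d$ in compact subsets of $(0,\infty)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:exact}.
\end{IEEEproof}

Substituting $\cT=\{0\}$ gives the limit law for one-bit ADCs.

\begin{corollary}
Let $\cT=\{0\}$ and $\lambda d^2=\beta N^{4/(\alpha+2)}$ with $\beta,d$ fixed. Then $1/(1+\Sopt)$ converges in distribution to $\E[(1+\Gamma)^{-1}\mid\Phi_1]$, where
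\begin{equation}
\Gamma=\beta^{-\alpha/2}\Big(\frac{\kappa^2}{2\pi c_\alpha W_1}\Big)^{\alpha/(\alpha+2)},
\end{equation}
and $\Phi_1,W_1$ are $\Phi,W$ at unit density. For $\alpha=4$, $\Gamma=\beta^{-2}\big(\kappa^2/(\pi^3W_1)\big)^{2/3}$.
\end{corollary}

\begin{remark}[Role of the nearest interferers]
Without ADCs, the normalized $\SIR$ of optimum combining becomes deterministic as $N$ grows \cite{govindasamy}. In \eqref{eq:exact}, the fading averages out but the geometry does not. The nearest interferers determine $W$, and hence the precision of all branches.
\end{remark}

\subsection{Bounds on the $\SIR$ for Arbitrary $N$}\label{sec:bounds}

In this subsection the thresholds may depend on $\Phi$ and $\bH$ in any way. The following lemma makes the heuristic count precise for one threshold.

\begin{lemma}\label{lem:dither}
Let $u,w,v$ be real random variables, where $u$ is independent of $(w,v)$ and has a density bounded by $D$. For every $t\in\mathbb R$ and $\sigma>0$,
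\begin{equation}
\Ent\big(\mathbf 1\{u+w+v>t\}\,\big|\,u+w\big)\le D\,(2\sigma+\E v^2/\sigma).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $z=u+w-t$ and predict the event with probability $1/(1+e^{-z/\sigma})$. The conditional entropy is at most the expected logarithmic loss. This loss is at most $\log(1+e^{-|z|/\sigma})+\frac{|z|}{\sigma}\mathbf 1\{|z|\le|v|\}$, whose integral over $z$ is at most $2\sigma+v^2/\sigma$. Given $(w,v)$, the density of $z$ is bounded by $D$.
\end{IEEEproof}

\begin{proposition}\label{prop:opt}
For almost every $\Phi$ and $\bH$,
\begin{equation}
\log(1+\Sopt)\le3L\sqrt{N\,\Smrc}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
Fix $\Phi$ and $\bH$. Then $\log(1+\Sopt)\le\MI(s_0;\bq)\le\Ent(\bq\mid s_1,s_2,\ldots)$. Apply Lemma~\ref{lem:dither} to each threshold of antenna $n$, with $u$ the interference on the rail, $v$ the desired signal and $w=0$. Here $D=(\pi I_n)^{-1/2}$, and we take $\sigma^2=\E v^2=a_0|h_{n,0}|^2/2$. The sum over all thresholds is at most $3L\sum_n(a_0|h_{n,0}|^2/I_n)^{1/2}$. The Cauchy--Schwarz inequality completes the proof.
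\end{IEEEproof}

For linear combiners, the factor $N$ can be replaced by a power of $\log N$.

\begin{theorem}\label{thm:linear}
For every $p\in(0,1)$ there is $C=C(\alpha,p)$ such that, whenever $N\ge2$ and $\lambda d^2\ge1$,
\begin{equation}\label{eq:linear}
\frac{\Slin}{1+\Slin}\le CL^2(\log N)^{\alpha+2}\,\Smrc
\end{equation}
with probability at least $1-p$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:linear}.
\end{IEEEproof}

The theorem does not model the quantization error as independent noise. It covers filters that use the exact spatial correlation of this error.

\section{Applications}

\subsection{Outage Probability Scaling with $\lambda$}

The spatial-contention diversity order used in \cite{tanbourgi} is the slope of $\log\PP(\SIR<T)$ against $\log\lambda$ as $\lambda\to0$. It equals $N$ for unquantized optimum combining \cite{ali}.

\begin{corollary}
For all $N$, $L$, $T>0$ and any choice of thresholds,
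\begin{equation}
\limsup_{\lambda\to0}\frac{\log\PP(\Sopt<T)}{\log\lambda}\le1 .
\end{equation}
\end{corollary}
\begin{IEEEproof}
If $\|x_1\|\le r$, then $\Smrc\le(r/d)^\alpha\sum_n|h_{n,0}|^2/|h_{n,1}|^2$. Choose $r$, independently of $\lambda$, so that this bound is below $\log^2(1+T)/(9NL^2)$ with probability at least $1/2$. Proposition~\ref{prop:opt} gives $\PP(\Sopt<T)\ge\frac12(1-e^{-\lambda\pi r^2})$.
\end{IEEEproof}

\subsection{Critical Density}

We now drop the assumptions of Gaussian symbols and symbolwise combining. Fix a rate $R>0$ and an error probability $\epsilon\in(0,1)$.

\begin{definition}[Critical density]\label{def:density}
A \emph{system} of block length $\ell$ has three components.
\begin{enumerate}
\item A law on codebooks with $\lceil e^{\ell R}\rceil$ words in $\mathbb C^\ell$ and finite mean power. Each transmitter draws a codebook from this law and a uniform message, independently of everything else.
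\item A rule for the thresholds. They may vary with rail and time, and may depend on the set of all transmitters with their locations, fading and codebooks. The rule is not told which transmitter is the desired one.
\item A decoder, which sees all ADC outputs, knows all locations, fading and codebooks, and knows the desired transmitter.
\end{enumerate}
A density is \emph{supportable} if, for arbitrarily large $\ell$, some system has average error probability at most $\epsilon$ for every position of the desired transmitter at a distance in $[d/2,d]$. The critical density $\lambda_\epsilon(N,L)$ is the supremum of the supportable densities.
\end{definition}

The definition includes discrete constellations, time hopping, random powers and joint decoding of interferers. The range of link distances, and the requirement that the ADCs precede user-specific processing, allow the converse to compare the desired transmitter with the others at a similar distance.

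\begin{theorem}\label{thm:density}
There are $c,C,N_0>0$, depending only on $\alpha,R,\epsilon$, such that for all $N\ge N_0$ and $L\ge2$,
\begin{equation}
c\,\min\big\{N,(NL)^{4/(\alpha+2)}\big\}\le d^2\lambda_\epsilon(N,L)\le C\,(NL)^{4/(\alpha+2)} .
\end{equation}
The lower bound is achieved with Gaussian codebooks, fixed equally spaced thresholds and no decoding of interferers.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:density}.
\end{IEEEproof}

The bounds match for $L\le N^{(\alpha-2)/4}$. In particular, a density of order $N$ is supportable if and only if $\log_2L\ge\frac{\alpha-2}4\log_2N-O(1)$. For $\alpha=4$, this is one more bit each time the array is quadrupled.

\begin{corollary}
Let $N\ge2$. If $\PP(\Slin<T)\le\epsilon$, then
\begin{equation}
\lambda d^2\le C(\alpha,T,\epsilon)\,(NL^2)^{2/\alpha}(\log N)^{2+4/\alpha}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
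We may assume $\lambda d^2\ge1$. Since $\E[1/I_n]=\int_0^\infty e^{-c_\alpha\lambda s^\delta}\mathrm ds$, we have $\E\,\Smrc=CN(\lambda d^2)^{-\alpha/2}$. Apply Theorem~\ref{thm:linear} with $p=(1-\epsilon)/2$, and then Markov's inequality.
\end{IEEEproof}

\begin{remark}[Gain of nonlinear combining]
We have $2/\alpha<4/(\alpha+2)<1$ for every $\alpha>2$. At fixed resolution, quantization therefore costs a power of $N$, and restricting the receiver to linear processing costs a further power of $N$.
\end{remark}

\section{Conclusion}

We characterized the effect of spatially correlated interference on multi-antenna receivers with finite resolution. There are three findings: (i) the critical density is of order $(NL)^{4/(\alpha+2)}$ until it reaches $N$, whatever codes and decoders are used; (ii) at fixed resolution, linear combiners are limited to the MRC law up to logarithms; (iii) no digital combiner has a diversity order above one. We also obtained the exact limit of the optimal $\SIR$.

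The exact constant in Theorem~\ref{thm:density}, where interferers may be decoded, remains open. So do the speed of convergence in Theorem~\ref{thm:exact} and the cost of learning the channels through the same ADCs. Analog combining, analog feedback and folding converters lie outside our model and may escape the law.

\appendix
\subsection{Proof of Theorem~\ref{thm:exact}}\label{ap:exact}

We compute a mutual information by exchanging antennas, one at a time, for a Gaussian side channel. This follows the interpolation and Hamilton--Jacobi methods of \cite{barbier,mourrat}. The use of log-concavity in a cavity argument goes back to work on the perceptron \cite{shcherbina}, and Step~2 uses the two-replica argument for random projections \cite{diaconis}.

\begin{lemma}\label{lem:bl}
Let $z$ have independent complex Gaussian coordinates, circular about their means, with variances at most $\sigma^2$. Condition on finitely many real linear inequalities. Then no coordinate variance increases, and $\Var f(z)\le\frac{\sigma^2}2\E\|\nabla f\|^2$ for real $f$. If $\mu$ is the conditional law of a finite subvector and $\mu'$ is any other law, then
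\begin{equation}\label{eq:transport}
\|\operatorname{mean}(\mu')-\operatorname{mean}(\mu)\|^2\le\sigma^2\,\mathbb D(\mu'\|\mu).
\end{equation}
\end{lemma}
\begin{IEEEproof}
The first two claims follow from the Brascamp--Lieb variance inequality \cite{brascamp}. Exponential tilts of the law have the same form, so $\log\E e^{\re\langle v,z-\E z\rangle}\le\sigma^2\|v\|^2/4$. The Gibbs variational inequality, optimized over $v$, gives \eqref{eq:transport}.
\end{IEEEproof}

Inequality \eqref{eq:transport} also applies to the infinite symbol sequence, because only finitely many linear functionals of it are involved.

{\em Set-up.} Write $\Phi=\lambda^{-1/2}\Phi_1$. By bounded convergence, we may fix a realization of $\Phi_1$ whose ordered distances satisfy $\pi\rho_i^2/i\to1$. Constants may depend on this realization. By passing to subsequences we may assume that $d$ converges, which yields the uniformity in $d$.

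Call transmitter $i$ \emph{near} if $a_i>\sqrt\lambda$, and \emph{far} if $i>i_N$. Here $i_N\ge\lambda^2$ is so large that
\begin{equation}\label{eq:far}
\Ent(\bq\mid s_0,\ldots,s_{i_N},\bH)\le1 .
\end{equation}
Such an index exists by martingale convergence, since $\bq$ takes finitely many values. The remaining transmitters form a finite set $\cJ$, which contains $0$ for large $N$.

We have $a_i\le C(\lambda/i)^{1/\delta}$ for $i\ge1$, and $a_{\lceil\lambda r\rceil}\to(\pi/r)^{1/\delta}$. Hence there are $O(\lambda^{1-\delta/2})$ near transmitters, and
\begin{equation}\label{eq:lln}
\sum_{i\in\cJ}a_i=O(\lambda^{(3-\delta)/2})=o(\lambda^{\alpha/2}),\qquad
\frac1\lambda\sum_{i\in\cJ}\phi(a_i)\to\int_{\mathbb R^2}\phi(\|x\|^{-\alpha})\,\mathrm dx .
\end{equation}
The limit holds by dominated convergence for piecewise continuous $\phi$ with $|\phi(a)|\le C\log(1+a)$.

Fix small $\eta,\tau_*>0$. Let $\cB=\{i:a_0\le a_i\le(1+\eta)a_0\}$, so that $|\cB|\asymp\lambda$, and let $\mathcal A$ be the limiting annulus of these transmitters. Put $z_i=\sqrt{a_i}s_i$ for $i\in\cJ$. A genie reveals all symbols outside $\cJ$, together with
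\[
\zeta_i=\sqrt{\tau_i}\,z_i+\chi_i,\qquad \tau_i=\tau+\theta\mathbf 1\{i\in\cB\},\qquad i\in\cJ .
\]
Here the $\chi_i$ are independent $\mathcal{CN}(0,1)$, $\tau\ge\tau_*$ and $\theta\ge0$.

Given the revealed symbols, $y_n=u_n+h_n\cdot z$ with $h_n=(h_{n,i})_{i\in\cJ}$. The $u_n$ are known to the receiver, independent of $z$ and of the rows $h_n$, and independent $\mathcal{CN}(0,W')$ with $W'=\sum_{i\notin\cJ}a_i|s_i|^2$. Almost surely $W'/W\to1$, and $W/\lambda^{\alpha/2}$ does not depend on $N$.

In Steps 1--4 we fix the revealed symbols, with $W'\asymp\lambda^{\alpha/2}$, and evaluate $\nu$ and $\gamma$ at $W'$. Then $\nu\asymp\sqrt\lambda$. Passing to a subsequence, assume $\sqrt2\kappa\nu/\sqrt\lambda\to b\in(0,\infty)$.

Let $\cD_n$ consist of $\zeta$ and of the ADC outputs, rows $h_m$ and offsets $u_m$ of the first $n$ antennas. Define
\[
F(n,\tau,\theta)=\frac{\MI(z;\cD_n)}\lambda,\qquad V_\cC=\sum_{i\in\cC}\Var(z_i\mid\cD_n),\qquad V=V_\cJ,\qquad v=\frac{\E V}\lambda .
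\]
Lemma~\ref{lem:bl} applies to the posterior with $\sigma^2=1/\tau_*$. In particular, $V\le\sum_ia_i/(1+\tau_*a_i)=O(\lambda)$ surely. The estimates below are uniform for $n\le N$ and bounded $\tau,\theta$.

{\em Step 1: The side channel.} The I-MMSE identity \cite{guo} gives
\begin{equation}\label{eq:immse}
\partial_\tau F=v,\qquad\partial_\theta F=\E V_\cB/\lambda .
\end{equation}
Raising $\tau$ or $\theta$ by $\eta'$ is equivalent to adding an observation $\zeta'=\sqrt{\eta'}z_\cC+\chi'$, with $\cC=\cJ$ or $\cC=\cB$. For each value of $\cD_n$, it carries at most $\eta'V_\cC$ nats. The decrease of $\E V$ is the mean squared change of the posterior mean. By \eqref{eq:transport}, this is at most $\eta'\E V/\tau_*$, and the same bound holds for $\E V_\cB$. Both derivatives in \eqref{eq:immse} are therefore Lipschitz in $(\tau,\theta)$, uniformly in $N$.

{\em Step 2: One more antenna.} We claim that
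\begin{equation}\label{eq:cavity}
N\big(F(n+1,\tau,\theta)-F(n,\tau,\theta)\big)=b\,\E\sqrt{V/\lambda}+o(1).
\end{equation}
The increment of $\lambda F$ is the entropy of the new antenna's output given $\cD_n$ and its own $(h,u)$.

Let $\hat z=\E[z\mid\cD_n]$, $e=z-\hat z$ and $Z=\re(h\cdot e)/\sqrt\lambda$. Denote the distribution function and the characteristic function of $Z$ given $(\cD_n,h)$ by $G_h$ and $\varphi_h$. If $e'$ is an independent posterior copy of $e$, then
\[
\E[\varphi_h(\omega)\mid\cD_n]=\E\big[\exp(-\omega^2\|e\|^2/4\lambda)\mid\cD_n\big],\qquad
\E[|\varphi_h(\omega)|^2\mid\cD_n]=\E\big[\exp(-\omega^2\|e-e'\|^2/4\lambda)\mid\cD_n\big].
\]
The two squared norms have conditional means $V$ and $2V$, and conditional variances $O(\lambda)$ by Lemma~\ref{lem:bl}. Thus $\varphi_h(\omega)-\exp(-\omega^2V/4\lambda)\to0$ in mean square. The L\'evy distance between $G_h$ and $\mathcal N(0,V/2\lambda)$ therefore tends to zero in probability.

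Chebyshev's inequality and $\Ent_b(p)\le C\min(p,1-p)^{2/3}$ give $\E\int_{|r|>M}\Ent_b(G_h(r))\,\mathrm dr\le CM^{-1/3}$. It follows that
\begin{equation}\label{eq:kappa}
\E\int\Ent_b(G_h(r))\,\mathrm dr=\kappa\,\E\sqrt{V/2\lambda}+o(1).
\end{equation}

Let $p_u$ be the density of $\re u$. The conditional entropy of the comparison of $\re y$ with a threshold $t$ is
\[
\sqrt\lambda\;\E\int p_u\big(t-\re(h\cdot\hat z)-\sqrt\lambda\,r\big)\,\Ent_b(G_h(r))\,\mathrm dr .
\]
By \eqref{eq:regime}, $\sup p_u\le Cp_u(t)$. Also $\E|h\cdot\hat z|^2=o(W')$ by \eqref{eq:lln}, and $\lambda=o(W')$. The density in the integral, divided by $p_u(t)$, is thus bounded and tends to one in probability for bounded $r$. By \eqref{eq:kappa}, the entropy equals
\begin{equation}\label{eq:onethr}
p_u(t)\big(\kappa\,\E\sqrt{V/2}+o(\sqrt\lambda)\big),
\end{equation}
uniformly in $t\in\cT$. The imaginary rail behaves in the same way, and $N\sum_tp_u(t)=\nu$. Subadditivity of entropy now gives the upper bound in \eqref{eq:cavity}.

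For the lower bound, call a threshold \emph{active} if it is within $M\sqrt\lambda$ of the corresponding rail of $u+h\cdot\hat z$. Counting a comparison only when it is active changes \eqref{eq:onethr} by $O(p_u(t)\sqrt\lambda M^{-1/3})$. For large $N$, each rail has at most one active threshold, by \eqref{eq:regime}. Both rails have one with probability $O((M\lambda/N)^2)=o(\lambda/N)$. The entropy of the output is at least that of any single comparison. Letting $N\to\infty$ and then $M\to\infty$ proves \eqref{eq:cavity}.

{\em Step 3: Concentration.} The information density of $(z,\cD_n)$ is $\iota=\iota_\zeta+\Lambda$. Here $\iota_\zeta$ is the information density of $(z,\zeta)$, and its variance is $\sum_i2\tau_ia_i/(1+\tau_ia_i)=O(\lambda)$. The term $\Lambda$ is minus the logarithm of the probability of the observed outputs given $\zeta$ and all $(h_m,u_m)$. By \eqref{eq:cavity}, $\E\Lambda=O(\lambda)$.

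Write $z=\E[z\mid\zeta]+S\xi$, where $S$ is diagonal and $\xi$ is a standard complex Gaussian vector independent of $\zeta$. Then
\[
\Lambda=-\log\PP_{\xi'}(\xi'\in\xi+\mathcal K),
\]
where $\xi'$ is another standard vector. The convex set $\mathcal K$ consists of those $w$ for which $y_m+h_m\cdot Sw$ and $y_m$ give the same outputs for all $m\le n$. It is a function of the pairs $(h_m,y_m)$. Given $(\xi,z)$, these pairs are independent, and $y_m\sim\mathcal{CN}(h_m\cdot z,W')$ given $h_m$.

Deleting antenna $m$ lowers $\Lambda$ by $X_m$, minus the logarithm of the conditional probability of its output. We have $\E X_m=O(\lambda/N)$ by \eqref{eq:cavity}, and $\PP(X_m>r)\le L^2e^{-r}$ with $L=|\cT|+1$. Splitting at $r=2\log(NL)=O(\log\lambda)$ gives $\E X_m^2=O(\lambda\log\lambda/N)$. The Efron--Stein inequality yields
\[
\E\Var(\Lambda\mid\xi,z)\le\sum_m\E X_m^2=O(\lambda\log\lambda).
\]

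Next consider $\bar\Lambda(\xi,z)=\E[\Lambda\mid\xi,z]$. For fixed $\mathcal K$, we have $\nabla_\xi\Lambda=2\E[\xi'\mid\xi'\in\xi+\mathcal K]$, so $\|\nabla_\xi\Lambda\|^2\le4\Lambda$ by \eqref{eq:transport}. The variable $z$ enters only through the law of the pairs, whose Fisher information is $2n/W'$ in each real unit direction. By Cauchy--Schwarz,
\[
\|\nabla_z\bar\Lambda\|^2\le(2N/W')\Var(\Lambda\mid\xi,z),
\]
and $N/W'=O(1)$. The coordinates of $z$ have variance at most $\sqrt\lambda$, so the Gaussian Poincar\'e inequality gives
\[
\Var\bar\Lambda\le\E\|\nabla_\xi\bar\Lambda\|^2+\sqrt\lambda\,\E\|\nabla_z\bar\Lambda\|^2=O(\lambda^{3/2}\log\lambda).
\]
To justify the differentiation, apply these bounds to $\min(\Lambda,M)$ and let $M\to\infty$. We conclude that $\Var\iota=o(\lambda^2)$.

Now add the observation $\zeta'$ of Step~1, and call the new information density $\iota'$. By Step~1,
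\[
\eta'V_\cC\ge\E[\iota'-\iota\mid\cD_n],\qquad\E[\iota'-\iota]=\eta'\,\E V_\cC-O(\eta'^2\lambda).
\]
Both densities have variance $o(\lambda^2)$, so $\E(\E V_\cC-V_\cC)^+\le O(\eta'\lambda)+o(\lambda)/\eta'$. The left side is half of $\E|V_\cC-\E V_\cC|$, and $\eta'$ is arbitrary. Hence
\begin{equation}\label{eq:conc}
\E|V_\cC-\E V_\cC|=o(\lambda),\qquad\cC\in\{\cJ,\cB\}.
\end{equation}
In particular, the right side of \eqref{eq:cavity} equals $b\sqrt v+o(1)$.

{\em Step 4: Solving the recursion.} By \eqref{eq:lln}, $F(0,\tau,\theta)$ converges locally uniformly to
\[
f_\theta(\tau)=\int_{\mathbb R^2}\log\big(1+(\tau+\theta\mathbf 1_{\mathcal A}(x))\|x\|^{-\alpha}\big)\,\mathrm dx,
\qquad f_0(\tau)=\frac{c_\alpha}{\delta}\tau^\delta .
\]
For positive, uniformly bounded $w_n$, define $\tau^{(N)}=\tau_*$ and $\tau^{(n)}=\tau^{(n+1)}+w_n/N$. Let $v_n=v(n,\tau^{(n+1)},\theta)$, and let $\bar w$ be the average of the $w_n$. Summing the increments from Steps 1--3 along this path gives
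\begin{align*}
F(N,\tau_*,\theta)&=f_\theta(\tau_*+\bar w)+\frac1N\sum_{n<N}\big(b\sqrt{v_n}-w_nv_n\big)+o(1)\\
&=f_\theta(\tau_*+\bar w)+\frac1N\sum_{n<N}\Big[\frac{b^2}{4w_n}-w_n\Big(\sqrt{v_n}-\frac b{2w_n}\Big)^2\Big]+o(1).
\end{align*}
Constant $w_n$ gives an upper bound after the squares are dropped. For a lower bound, choose $w_n=b/(2\sqrt{v_n}+2\eta')$ recursively for $n=N-1,\ldots,0$. Each subtracted term is then at most $b\eta'/2$, and the average of $1/w_n$ is at least $1/\bar w$. Letting $\eta'\to0$, we obtain
\begin{equation}\label{eq:hopf}
F(N,\tau_*,\theta)\to\min_{w>0}\Big[f_\theta(\tau_*+w)+\frac{b^2}{4w}\Big].
\end{equation}

For $\theta=0$, the minimizer $w_*$ solves
\[
w^2(\tau_*+w)^{\delta-1}=\frac{b^2}{4c_\alpha}=\gamma_\infty^{1+\delta},\qquad\gamma_\infty=\lim\gamma .
\]
The left side is increasing in $w$, so $w_*$ is unique. Substituting $w=\gamma_\infty$ and $w=\gamma_\infty+\tau_*$ shows that $w_*$ lies between these values.

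Since $\partial_\theta F$ is uniformly Lipschitz, its value at $\theta=0$ converges to the right derivative of the limit in \eqref{eq:hopf}. The envelope theorem, \eqref{eq:immse} and \eqref{eq:conc} give
\[
\frac{V_\cB}\lambda\to\int_{\mathcal A}\frac{\|x\|^{-\alpha}}{1+(\tau_*+w_*)\|x\|^{-\alpha}}\,\mathrm dx
\]
in mean, at $n=N$, $\tau=\tau_*$ and $\theta=0$. Consequently,
\begin{equation}\label{eq:bin}
\frac1{|\cB|}\sum_{i\in\cB}\Var(s_i\mid\cD_N)=\frac1{1+\gamma a_0}+O(\eta+\tau_*)+o(1)
\end{equation}
in mean. This holds for every sequence $W'\asymp\lambda^{\alpha/2}$. It therefore also holds when the revealed symbols are random and $\gamma$ is evaluated at $W$.

{\em Step 5: Removing the genie.} Let $m_i(\bH)$ be the minimum mean squared error (MMSE) of $s_i$ from $\bq$. Let $m_i^g(\bH)\le m_i(\bH)$ be the MMSE with the genie at $\tau=\tau_*$, $\theta=0$. Applying \eqref{eq:transport} to the posterior of $s_\cJ$ given $(\bq,\bH)$ yields
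\[
\sum_{i\in\cJ}\E[m_i-m_i^g]\le\MI(s_\cJ;s_{\cJ^c},\zeta\mid\bq,\bH)\le\Ent(\bq\mid s_\cJ,\bH)+\MI(s_\cJ;\zeta).
\]
The last term is $\lambda f_0(\tau_*)+o(\lambda)$. Since the symbols are independent,
\[
\Ent(\bq\mid s_\cJ,\bH)\le\Ent(\bq\mid s_\cJ,s_{\rm near},\bH)+\Ent(\bq\mid s_\cJ,s_{\rm far},\bH).
\]
The first entropy on the right is at most one by \eqref{eq:far}. In the second, $\bq$ specifies a cell of an arrangement of $2N|\cT|$ hyperplanes in the space of near symbols. This space has real dimension $k_0=O(\lambda^{1-\delta/2})$. There are at most $(1+2N|\cT|)^{k_0}$ cells, so this entropy is $o(\lambda)$. Hence
\begin{equation}\label{eq:genie}
\frac1{|\cB|}\sum_{i\in\cB}\E|m_i-m_i^g|\le C(\eta)\,\tau_*^\delta+o(1).
\end{equation}

{\em Step 6: The desired transmitter.} We show that
\begin{equation}\label{eq:single}
\E|m_0-m_i|\le C\eta^{1/4},\qquad i\in\cB .
\end{equation}
Choose $k=\lceil\eta^{-1/2}\rceil$ members of $\cB$, including $0$ and $i$, and lower their gains to $a_0$. For fixed $\bH$, the output $\bq$ remains the same function of the amplitudes $\sqrt{a_j}s_j$. The law of the amplitudes changes by at most $k\eta$ in total variation.

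Clipping the estimated amplitude to a disc of radius $M$ changes its MMSE by $O(M^{-2})$. The MMSE of the clipped variable differs between the two laws by at most $4M^2k\eta$. Optimizing over $M$ shows that lowering the gains changes $m_0$ and $m_i$ by $O(\sqrt{k\eta})$, for every $\bH$.

With equal gains, let $\mathbf E(\bH)$ be the $k\times k$ error covariance of the chosen symbols. Its eigenvalues lie in $[0,1]$. Multiplying the corresponding $k$ columns of $\bH$ on the right by a unitary matrix $U$ preserves the law of $\bH$ and replaces $\mathbf E$ by $U^*\mathbf EU$. For Haar-distributed $U$ and fixed $\mathbf E$, each diagonal entry of $U^*\mathbf EU$ has mean $\operatorname{tr}\mathbf E/k$ and variance at most $1/k$. Thus $\E|m_0-m_i|=O(\sqrt{k\eta}+k^{-1/2})$, which is \eqref{eq:single}.

Finally, the conditional expectation of the left side of \eqref{eq:bin} given $\bH$ is the average of the $m_i^g$, and $\gamma$ is independent of $\bH$. Combining \eqref{eq:bin}--\eqref{eq:single},
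\[
\limsup_{N\to\infty}\E\Big|m_0-\E\Big[\frac1{1+\gamma a_0}\,\Big|\,\Phi\Big]\Big|\le C\eta^{1/4}+C(\eta)\,\tau_*^\delta .
\]
Let $\tau_*\to0$ and then $\eta\to0$. Since $m_0=1/(1+\Sopt)$, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:linear}}\label{ap:linear}

A step function has substantial energy in Hermite components of high degree. We show that these components are almost uncorrelated across rails, so a sum over rails cannot cancel them.

{\em Step functions.} Let $\xi\sim\mathcal N(0,1)$, and let norms of functions refer to its law. Let $f$ be a real step function with fewer than $L$ jumps, and let $P$ be its projection onto the polynomials of degree less than $k$, where $k\ge2$. We claim that
\begin{equation}\label{eq:step}
|\E[\xi f(\xi)]|\le\|P'\|\le12kL\,\|f-P\| .
\end{equation}
The first inequality holds because $\E[\xi f]=\E[\xi P]=\E P'$.

For the second, put $w=1/(4kL)$, and let $\psi(x)$ be the smaller of $1$ and the distance from $x$ to the jumps divided by $w$. By Cram\'er's bound \cite[22.14.17]{abramowitz}, the square of an orthonormal Hermite polynomial times the normal density is at most one. Hence $P'^2$ times the normal density is at most $k\|P'\|^2$. The set $\{\psi<1\}$ has length at most $2Lw$, so $\E[\psi P'^2]\ge\frac12\|P'\|^2$.

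Let $\phi=\psi P'$. Since $\phi$ vanishes at the jumps of $f$, Gaussian integration by parts gives
\[
\E[\psi P'^2]=\E[(P-f)(\xi\phi-\phi')].
\]
Moreover, $\|\xi\phi-\phi'\|^2=\|\phi\|^2+\|\phi'\|^2$ and $\|P''\|\le\sqrt k\|P'\|$. Thus $\|\xi\phi-\phi'\|\le(1+1/w+\sqrt k)\|P'\|\le6kL\|P'\|$, and \eqref{eq:step} follows.

{\em Correlation of the rails.} Given $\Phi$ and $\bH$, let $\xi_j$ be the rails normalized to unit variance, with correlations $\rho_{jj'}$. The two rails of one antenna are uncorrelated. Let $g_n=(\sqrt{a_i}h_{n,i})_{i\ge0}$. For rails of distinct antennas $n,n'$,
\[
\rho_{jj'}^2\le1-\Delta_{nn'}/\|g_n\|^2,
\]
where $\Delta_{nn'}$ is the squared distance from $g_n$ to the complex line through $g_{n'}$.

Rescale to $\lambda=1$, so that $a_0\le1$. There is $B=B(\alpha,p)$ such that, with probability at least $1-p/3$, we have $\sum_{i\ge0}a_i\le B$ and $a_i\ge i^{-1/\delta}/B$ for all $i\ge1$. Fix such a $\Phi$. Jensen's inequality gives $\E e^{\|g_n\|^2/2B}\le2$. Hence $\max_n\|g_n\|^2\le C\log N$ with probability at least $1-p/3$.

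Given $g_{n'}$, the variable $\Delta_{nn'}$ is a weighted sum of independent unit exponentials. The weights are the eigenvalues of the compression of $\operatorname{diag}(a_i)$ to a hyperplane. By interlacing,
\[
\E e^{-s\Delta_{nn'}}\le\prod_{i\ge2}\frac1{1+sa_i}\le2^{2-(s/B)^\delta}.
\]
On the event $\max_n\|g_n\|^2\le C\log N$, we have $|\rho_{jj'}|^k\le e^{-k\Delta_{nn'}/(2C\log N)}$. Take $k=\lceil C'(\log N)^{1+\alpha/2}\rceil$ with $C'$ large. By Markov's inequality, $\sum_{j\ne j'}|\rho_{jj'}|^k\le1/2$ with total probability at least $1-p$. On this event, every matrix $(\rho_{jj'}^m)$ with $m\ge k$ has smallest eigenvalue at least $1/2$.

{\em The bound.} Regard $f_j(q_j)$ as a step function of $\xi_j$, with orthonormal Hermite coefficients $f_{j,m}$. All matrices $(\rho_{jj'}^m)$ are positive semidefinite. Applying \eqref{eq:step} to real and imaginary parts,
\[
\Var\hat s=\sum_{m\ge1}\sum_{j,j'}f_{j,m}\overline{f_{j',m}}\,\rho_{jj'}^m
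\ge\frac12\sum_j\sum_{m\ge k}|f_{j,m}|^2\ge\frac{\sum_j|f_{j,1}|^2}{288k^2L^2}.
\]
Only the coefficients of degree one contribute to the covariance with $s_0$. Furthermore,
\[
\sum_j|\E[s_0\xi_j]|^2=\sum_n\frac{a_0|h_{n,0}|^2}{\|g_n\|^2}\le\Smrc .
\]
By Cauchy--Schwarz, $1-\E|s_0-\hat s|^2\le|\operatorname{Cov}(s_0,\hat s)|^2/\Var\hat s\le288k^2L^2\,\Smrc$. This is \eqref{eq:linear}.\qed

\subsection{Proof of Theorem~\ref{thm:density}}\label{ap:density}

By scaling, we may take $d=1$. Put $K=(NL)^{4/(\alpha+2)}$.

{\em Converse.} We construct side information that says little about the desired message but leaves the ADC outputs with only $O(K)$ nats per symbol.

Give each transmitter an independent fair coin and a dummy codeword $s_i'$, drawn uniformly from its codebook. The state $\Psi$ consists of all locations, fading vectors, codebooks, coins and dummy codewords. It determines the thresholds. For each time $k\le\ell$, define the deterministic numbers
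\[
\mu_k=\E|s_i(k)-s_i'(k)|^{2\delta}<\infty,\qquad\theta_k=(\lambda\mu_k/K)^{1/(2\delta)} .
\]
If $\mu_k=0$, the outputs at time $k$ are a function of the state, and we omit this time.

Let $z_i(k)=\sqrt{a_i}\,(s_i(k)-s_i'(k))$. Obtain $\hat z_i(k)$ by rounding its real and imaginary parts toward zero to multiples of $\theta_k$. Then $|\hat z_i|\le|z_i|$ and $|z_i-\hat z_i|^2\le\min(|z_i|^2,2\theta_k^2)$. The side information $\cG_i$ is the message $m_i$ if the coin of $i$ shows heads, and the sequence $(\hat z_i(k))_k$ if it shows tails. Write $\cG=(\cG_i)$.

First consider the PPP alone, without an added desired transmitter. We claim that the outputs $\bq^\ell$ of the whole block satisfy
\begin{equation}\label{eq:entropy}
\Ent(\bq^\ell\mid\cG,\Psi)\le CK\ell,\qquad C=C(\alpha).
\end{equation}
Fix a time and drop its index. A real rail equals $u+w+v$, where
\[
u=\re\sum_{\rm heads}\sqrt{a_i}h_{n,i}s_i,\qquad
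w=\re\sum_{\rm tails}h_{n,i}(\sqrt{a_i}s_i'+\hat z_i),\qquad
v=\re\sum_{\rm tails}h_{n,i}(z_i-\hat z_i).
\]
Imaginary rails are treated in the same way. The sum $u+w$ is a function of $(\cG,\Psi)$. Given $\Psi$, the variable $u$ is independent of $(w,v)$. By Campbell's formula,
\[
\E v^2\le\frac\lambda4\int_{\mathbb R^2}\E\min\big(\|x\|^{-\alpha}|s-s'|^2,\,2\theta^2\big)\,\mathrm dx
=C\lambda\mu\theta^{2-2\delta}=CK\theta^2 .
\]

Let $\varphi_\Psi$ be the characteristic function of $u$ given $\Psi$. Its squared modulus is the characteristic function of the difference of two conditionally independent copies of $u$. The probability generating functional of the PPP therefore gives
\[
\E|\varphi_\Psi(\omega)|^2=\exp\Big(-\frac\lambda2\,\pi\,\Gamma(1-\delta)\,\mu\,(\omega^2/4)^\delta\Big).
\]
By Fourier inversion, the conditional density of $u$ is bounded by $D=\frac1{2\pi}\int|\varphi_\Psi(\omega)|\,\mathrm d\omega$. By Cauchy--Schwarz,
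\[
\E D\le C(\lambda\mu)^{-1/(2\delta)}=CK^{-\alpha/4}/\theta .
\]

The heads and the tails form independent PPPs, so $D$ is independent of $\E[v^2\mid\Psi]$. Apply Lemma~\ref{lem:dither} given $\Psi$, with $\sigma=\theta\sqrt K$, and average. Each comparison has conditional entropy at most $CK^{1/2-\alpha/4}$, wherever its threshold lies. There are at most $2NL=2K^{(\alpha+2)/4}$ comparisons per symbol, which proves \eqref{eq:entropy}.

Given $(\cG,\Psi)$, the messages are independent. For each value $\psi$ of the state, it follows that
\[
\sum_i\MI(m_i;\bq^\ell\mid\cG,\Psi=\psi)\le\Ent(\bq^\ell\mid\cG,\Psi=\psi).
\]
Let $J(x)=\MI(m_0;\bq^\ell\mid\cG,\Psi)$ in the network with a desired transmitter added at $x$, given that its coin shows tails. The threshold rule does not distinguish this transmitter from the others. The Slivnyak--Mecke formula \cite[Ch.~4]{last} and \eqref{eq:entropy} thus give
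\[
\frac\lambda2\int_{1/2\le\|x\|\le1}J(x)\,\mathrm dx\le CK\ell .
\]
Hence $J(x)\le CK\ell/\lambda$ for some position $x$ in this annulus.

At this position, $Z=\hat z_0(k)/\theta_k$ is a Gaussian integer with $\E|Z|^{2\delta}\le\|x\|^{-2}\mu_k\theta_k^{-2\delta}\le4K/\lambda$. For any $\beta>0$,
\[
\Ent(Z)\le\beta\,\E|Z|^{2\delta}+\log\sum_{z\in\mathbb Z[\mathrm i]}e^{-\beta|z|^{2\delta}} .
\]
Choose $\beta=\beta(\alpha,R,\epsilon)$ so that the logarithm is at most $(1-\epsilon)R/2$. The error probability does not depend on the coins. Conditioning on tails for the desired transmitter, Fano's inequality gives
\[
(1-\epsilon)\ell R-\log2\le\MI(m_0;\bq^\ell,\cG\mid\Psi)\le\Ent(\cG_0)+J(x)\le\frac{(1-\epsilon)\ell R}2+\frac{(4\beta+C)K\ell}\lambda .
\]
Letting $\ell\to\infty$ yields $\lambda\le C(\alpha,R,\epsilon)K$.

{\em Achievability.} For a constant $M$ and an integer $L'\ge1$, set
\[
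\lambda=(NL'/M)^{4/(\alpha+2)},\qquad\cT=\{j\lambda^{\alpha/4}/L':0\le j<L'\}.
\]
The spacing of $\cT$ divided by $\sqrt\lambda$ equals $N/(M\lambda)$. So \eqref{eq:regime} holds along every sequence with $\lambda\to\infty$ and $N/\lambda\to\infty$. With $W_1=W/\lambda^{\alpha/2}$, whose law does not depend on $\lambda$,
\[
\nu\ge M\sqrt\lambda\,(\pi W_1)^{-1/2}e^{-1/W_1}.
\]
We can therefore fix $M$ so large that $\E[1/(1+\gamma)]\le\epsilon e^{-R-1}/4$ for all $N$ and $L'$.

There is then $M'$ such that
\[
\E\Big[\frac1{1+\Sopt}\Big]\le\frac\epsilon2\,e^{-R-1}
\]
for all link distances in $[1/2,1]$, whenever $\lambda\ge M'$ and $N/\lambda\ge M'$. Otherwise, a sequence of exceptions would contradict Theorem~\ref{thm:exact}. Take $L'=\min\{L-1,\lfloor c_0N^{(\alpha-2)/4}\rfloor\}$. Both conditions hold if $c_0$ is small and $N\ge N_0$, and then $\lambda\ge c\min\{N,K\}$.

By Markov's inequality, the mutual information between $s_0$ and $\bq$ for given $(\Phi,\bH)$ is at least $R+1$ with probability at least $1-\epsilon/2$. Let all transmitters use independent Gaussian codebooks. A decoder that ignores the interferers' codebooks sees this memoryless channel. Its output alphabet is finite, so the variance of the information density is bounded in terms of $N$ and $L$ alone. The random coding bound and Chebyshev's inequality give an error probability of at most $\epsilon/2+O(1/\ell)$, uniformly in the link distance. Hence $\lambda$ is supportable.\qed

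\end{document}
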